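\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\opt}{\Delta^*}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Search}{\textsf{Search}}
\newcommand{\Rebase}{\textsf{Rebase}}
\newcommand{\Attach}{\textsf{Attach}}

\begin{document}
\title{Polynomial Time Algorithm for Minimum Degree Steiner Forests within Two of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph and some pairs of its vertices, the minimum degree Steiner forest problem asks for a forest that connects every pair and has the smallest possible maximum degree $\opt$. For a single set of terminals, degree $\opt+1$ can be reached in polynomial time [F\"urer \& Raghavachari 1994]. For general pairs the best known bound has been $\opt+3$ [Lau \& Singh 2008]. We give a deterministic polynomial time algorithm that reaches $\opt+2$. It allows a separate bound at each vertex and any connectivity requirement given by a proper function, and it shows that the additive integrality gap of the cut relaxation is exactly $2$. The same argument extends Win's theorem on low-degree spanning trees to all these requirements. Hence $\opt$ is always within $2$ of the lower bound obtained by deleting vertices and counting components, and this is tight. Whether $\opt+1$ can be reached in polynomial time remains open.
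\end{abstract}

\section{Introduction}

Connecting prescribed pairs of vertices without overloading any vertex is a basic task in network design. Let $G=(V,E)$ be an undirected graph with $n$ vertices and a list of demand pairs. A \emph{Steiner forest} is a forest in $G$ in which the two vertices of each pair are connected, and $\opt$ denotes the least maximum degree of such a forest. Computing $\opt$ is NP-hard, as the Hamiltonian path problem is a special case.

If one set of terminals is to be joined into one tree, the local search of F\"urer and Raghavachari~\cite{FR94} finds a solution of degree $\opt+1$. Their lower bound counts the edges needed to join many components into a single tree, and it fails when the optimum consists of many trees.\footnote{The bound of \cite{FR94} is sometimes quoted for Steiner forests, for instance in the introduction of \cite{DEHLR}. The theorem proved in \cite{FR94} is about one set of terminals.} For forests, local search has given degree $(1+\epsilon)\opt+O(\frac1\epsilon\log n)$ in quasi-polynomial time \cite{RRK92,KKRR04}. To our knowledge the best guarantee is $\opt+3$, which Lau and Singh~\cite{LS13} obtained in 2008 by iterative rounding of the cut relaxation. This left open whether $3$ can be lowered, and what the additive integrality gap of that relaxation is.

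\subsection{Our results}

We work with the proper functions of Goemans and Williamson~\cite{GW95}. A function $f:2^V\to\{0,1\}$ is \emph{proper} if $f(V)=0$, $f(S)=f(V\setminus S)$ for all $S$, and $f(A\cup B)\le\max\{f(A),f(B)\}$ for disjoint $A,B$. A set $S$ is \emph{active} if $f(S)=1$. A forest on $V$ is \emph{feasible} if none of its components, isolated vertices included, is active. Steiner forests are the case where the active sets are those that separate a demand pair. Other cases are $T$-joins and point-to-point connection. For degree bounds $b:V\to\mathbb Z_{\ge0}$, the cut relaxation is
\begin{equation}\label{lp}
x(\delta(S))\ge 1\quad(S\text{ active}),\qquad x(\delta(v))\le b(v)\quad(v\in V),\qquad x\ge 0 .
\end{equation}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial time algorithm that, given $G$, $b$ and an oracle for a proper function $f$, either reports that \eqref{lp} has no solution or returns a feasible forest $F$ with $\deg_F(v)\le b(v)+2$ for all $v$. In particular, a Steiner forest of maximum degree at most $\opt+2$ can be computed in polynomial time.
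\end{theorem}

Our second result needs no fractional solution. For $W\subseteq V$, let $a(W)$ be the number of active components of $G-W$, and write $b(W)=\sum_{w\in W}b(w)$.

\begin{theorem}\label{thm:win}
Let $G$ be connected and let $f$ be proper. If $a(W)\le b(W)+2$ for every nonempty $W\subseteq V$, then there is a feasible forest $F$ with $\deg_F(v)\le b(v)+2$ for all $v$. Consequently, for $\tau=\max_{W\ne\emptyset}a(W)/|W|$,
$$\lceil\tau\rceil\le\opt\le\lceil\tau\rceil+2 .$$
\end{theorem}

For spanning trees and constant $b$, the first statement is Win's theorem~\cite{Win89}. The additive $2$ cannot be lowered relative to either \eqref{lp} or $\tau$ (Lemma~\ref{lem:tight}), so both gaps are now known exactly. We do not determine the approximability of $\opt$ itself. NP-hardness leaves room for $\opt+1$, and an algorithm reaching it would need a stronger lower bound. Unlike \cite{LS13}, we give no guarantee for edge costs.

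We use the degree reduction scheme of \cite{FR94}, described here in the terms of Duan, He and Zhang~\cite{DHZ20}, who develop it. One deletes the vertices that are at their degree limit and looks at the remaining components. An edge between two components closes a cycle, which lets a deleted vertex on the cycle shed an edge. That vertex can then be the endpoint of a further new edge, and a chain of such exchanges is an \emph{augmenting sequence}. Either the search reaches a vertex whose degree is too high, or it is blocked. In the second case the vertices still deleted form a \emph{boundary set} that is too small to serve the components it cuts off. We keep this dichotomy. We run the search to exhaustion, as in \cite{FR94}, because stopping at logarithmic depth costs a factor $1+\epsilon$.

Two things go wrong for forests. A component at a leaf of the tree may be inactive. It then says nothing about the optimum, and has to be cut off as a tree of its own. But a later augmenting sequence may have to pass through this separate tree. That takes two new edges at it, one to enter and one to leave, while the search only certifies room for one.

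We resolve this by cutting off only \emph{light} sets, which in Theorem~\ref{thm:alg} are the sets with $x(\delta(S))<1$. A leaf that is not light counts towards the lower bound whether or not it is active. Inside a light set, the boundary set argument shows that there is always room for two more edges. Finding this room directly takes two recursive searches for each level of nesting, and so may take exponential time. We therefore store with each light set one entry vertex, its \emph{base}, and a solution for every possible exit. Moving the base then takes one table lookup and one search, which makes the total time polynomial. These objects resemble the blossoms of Edmonds' matching algorithm~\cite{Edm65}, and we borrow that name.

\subsection{Related work}

Fast algorithms are known for spanning trees. The algorithm of \cite{DHZ20} reaches degree $(1+\epsilon)\opt+O(\epsilon^{-2}\log n)$ in near-linear time, and Chekuri, Quanrud and Torres~\cite{CQT21} gave fast algorithms based on linear programming. Recently Bhattacharya, Farokhnejad and Wang~\cite{BFW26} reached $\opt+1$ in $\tilde O(mn^{3/4})$ time on graphs with $m$ edges. With Saranurak~\cite{BFSW26} they improved this to $\tilde O(mn^{2/3})$, and reached $\lceil(1+\epsilon)\opt\rceil+1$ in near-linear time. Our search uses the formulation of the F\"urer--Raghavachari method in terms of growing \emph{atoms}, as in \cite{BFW26}.

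With edge costs, Singh and Lau~\cite{SL15} find a spanning tree of at most optimal cost with degrees at most $b(v)+1$. For survivable network design with requirements up to $r_{\max}$, twice the optimal cost can be achieved with degrees $2b(v)+3$ \cite{LNSS09}, $2b(v)+2$ \cite{LV10}, and $\min\{b(v)+3r_{\max},\,2b(v)+2\}$ \cite{LZ15}. For Steiner forests none of these is below the bound $b(v)+3$ of \cite{LS13}.

Approximate min-max relations between degree and toughness for Steiner problems go back to Agrawal, Klein and Ravi~\cite{AKR91}. Ravi, Raghavachari and Klein~\cite{RRK92} introduced the minimum degree problem for proper functions. We know of no earlier bound of the form $\opt\le\tau+O(1)$ for Steiner forests.

\section{Preliminary}

We assume that $G$ is simple and connected. Otherwise we merge parallel edges and treat the components separately, each of which must be inactive. A nonempty set $S\subseteq V$ is \emph{connected} if $G[S]$ is connected, and the \emph{components} of a set are those of the subgraph it induces. The set of edges of $G$ with exactly one end in $S$ is $\delta(S)$. The \emph{capacity} of a vertex is $c(v)=b(v)+2\ge2$.

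A disjoint union of inactive sets is inactive. Hence a feasible forest has an edge leaving every active set, and if its degrees are at most $b$ then its incidence vector satisfies \eqref{lp}. We also use the following fact.

\begin{lemma}\label{lem:diff}
If $S$ is inactive and $B_1,\dots,B_p$ are disjoint inactive subsets of $S$, then $S\setminus\bigcup_iB_i$ is inactive.
\end{lemma}
\begin{proof}
Its complement is the disjoint union of the inactive sets $V\setminus S,B_1,\dots,B_p$.
\end{proof}

\subsection{Boundary sets and light sets}

Every edge that leaves a component of $G-W$ ends in $W$. In the language of \cite{DHZ20}, $W$ is a boundary set for these components. Each active component needs such an edge, so a feasible forest with degrees at most $b$ can exist only if $a(W)\le b(W)$ for all $W$. We need a version of this count that also holds inside suitable subsets of $V$.

\begin{defn}[admissible family]\label{def:adm}
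Let some of the connected sets be called \emph{light}, and call the other connected sets \emph{heavy}. For $W\subseteq S$, let $h_S(W)$ be the number of heavy components of $S\setminus W$. The family of light sets is \emph{admissible} if:
\begin{enumerate}[(L1)]
\item every light set is inactive;
\item $h_S(W)\le b(W)$ for every light $S$ and every nonempty $W\subseteq S$;
\item $h_V(W)\le b(W)+2$ for every nonempty $W\subseteq V$.
\end{enumerate}
\end{defn}

Each of our two theorems comes from one such family.

\begin{lemma}\label{lem:lpfam}
If $x$ satisfies \eqref{lp}, the connected sets $S$ with $x(\delta(S))<1$ form an admissible family.
\end{lemma}
\begin{proof}
(L1) follows from \eqref{lp}. Let $S$ be light and let $L_1,\dots,L_p$ be the heavy components of $S\setminus W$. An edge of $\delta(L_i)$ has its other end in $W$ or outside $S$. In particular the sets $\delta(L_i)$ are disjoint, and
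$$p\le\sum_{i=1}^p x(\delta(L_i))\le\sum_{w\in W}x(\delta(w))+x(\delta(S))<b(W)+1 .$$
Since $p$ and $b(W)$ are integers, (L2) holds. The set $V$ is light, so (L3) holds too.
\end{proof}

\begin{lemma}\label{lem:toughfam}
For $W\subseteq S$, let $a_S(W)$ be the number of active components of $S\setminus W$. Call a connected set $S$ light if $a_S(W)\le b(W)$ for all $W\subseteq S$, including $W=\emptyset$. Under the hypothesis of Theorem~\ref{thm:win}, this family is admissible.
\end{lemma}
\begin{proof}
Taking $W=\emptyset$ gives (L1). Now let $\emptyset\ne W\subseteq S$, and let $L_1,\dots,L_p$ be the heavy components of $S\setminus W$. Each $L_i$ has a subset $W_i$ with $a_{L_i}(W_i)\ge b(W_i)+1$. Put $W'=W\cup\bigcup_iW_i$. Every component of $L_i\setminus W_i$ is a component of $S\setminus W'$, so
$$a_S(W')\ge\sum_{i=1}^p\bigl(b(W_i)+1\bigr)=b(W')-b(W)+p .$$
Thus $p\le b(W)+a_S(W')-b(W')$. The last difference is at most $0$ if $S$ is light, and at most $2$ if $S=V$.
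\end{proof}

\section{A $\opt+2$ Approximation}

Fix an admissible family. This section proves the following statement and derives Theorems~\ref{thm:alg} and~\ref{thm:win} from it.

\begin{theorem}\label{thm:main}
Given a membership test for an admissible family, a feasible forest with $\deg(v)\le c(v)$ for all $v$ can be computed with $O(n^3)$ tests and $O(n^5)$ further time.
\end{theorem}

The algorithm begins with an arbitrary spanning tree and removes its excess degree one unit at a time. It uses two procedures that call each other.
\begin{itemize}
\item \Search{} looks for augmenting sequences inside a given set. It either lowers the excess or ends with a boundary set.
\item \Rebase{} prepares a set that was cut off earlier, so that an augmenting sequence can enter it at a given vertex.
\end{itemize}
We first describe the objects they work on, then the two procedures, and then the main loop.

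\subsection{Layouts and blossoms}

A \emph{stub} at a vertex is one unit of its capacity, reserved for an edge to be added later. Stubs form multisets. We write $R(u)$ for the number of stubs of $R$ at $u$, and $R+z$ for $R$ with one more stub at $z$. The next two notions are defined together, by induction on the size of the set.

\begin{defn}[layout]
A \emph{layout} of a set $S$ is a pair $(T,\BB)$, where $T$ is a tree in $G[S]$ with at least one vertex and $\BB$ is a collection of blossoms whose vertex sets partition $S\setminus V(T)$. The layout \emph{fits} a multiset $R$ if all stubs of $R$ are on $T$ and $\deg_T(u)+R(u)\le c(u)$ for every $u\in V(T)$. Its \emph{excess} is $\sum_{u\in V(T)}\max\{0,\deg_T(u)-c(u)\}$.
\end{defn}

\begin{defn}[blossom]
A \emph{blossom} consists of a light set $B$, a \emph{base} $\beta\in B$, and a table. For each $z\in B$, the \emph{entry for $z$} of the table is a layout of $B$ that fits $\{\beta,z\}$. For $z=\beta$ this means two stubs at $\beta$.
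\end{defn}

A layout that fits $R$ also fits every sub-multiset of $R$. A layout holds only pointers to its blossoms, so it takes $O(n)$ space. Blossoms are never modified once built. We use the same letter for a blossom and its vertex set.

Layouts are combined by \emph{gluing}. Suppose we have layouts of some disjoint sets, and a set $J$ of edges of $G$ that joins their trees into a single tree. This tree, with all the blossoms of these layouts, is a layout of the union of the sets. The degree of each vertex grows by the number of edges of $J$ at it. The \emph{trivial layout} of a single vertex has that vertex as its tree and no blossoms.

\subsection{Degree reduction via augmenting sequences}

The procedure \Search{} receives a connected set $S$, a layout $(T,\BB)$ of $S$, and a multiset $R$. It is called in two ways:
\begin{itemize}
\item by the main loop, with $S=V$, $R=\emptyset$ and a layout of positive excess;
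\item by \Rebase, with $S$ light, $R$ a single stub, and a layout that fits $R$.
\end{itemize}

It maintains a partition of $S$ into three kinds of parts: \emph{atoms}, \emph{hubs} and \emph{waiting blossoms}. A hub is a single vertex. The atoms and hubs are the \emph{nodes} of a tree called the \emph{skeleton}. Each skeleton edge is an edge of $G$ with one end in each of the two nodes it joins. For a node $N$, let $R_N$ consist of one stub at each end of a skeleton edge that lies in $N$, together with the stub of $R$ if it lies in $N$. The following invariants will hold.
\begin{enumerate}[({I}1)]
\item Every atom $A$ is connected and has a table, whose entry for each $z\in A$ is a layout of $A$ that fits $R_A+z$.
\item Every hub $w$ lies on $T$ and satisfies $|R_w|=\deg_T(w)+R(w)\ge c(w)$.
\end{enumerate}
So an atom can make room at any one of its vertices, and the table stores the outcome of an augmenting sequence that does so. A hub is \emph{overloaded} if $|R_w|>c(w)$. Overloaded hubs occur only in calls from the main loop.

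At the start the skeleton is $T$, and the members of $\BB$ are waiting. A vertex $u$ of $T$ with $\deg_T(u)+R(u)<c(u)$ is an atom, with the trivial layout as its one entry. The other vertices of $T$ are hubs.

Two of the rules below use the operation $\Attach(A,B,(a,u))$. Here $A$ is an atom, $B$ is a blossom with base $u$ that is disjoint from all nodes, and $(a,u)$ is an edge with $a\in A$. The operation replaces $A$ by the atom $A\cup B$, with the same skeleton edges and the following table.
\begin{itemize}
\item For $z\in A$, take the entry of $A$ for $z$ and add $B$ to its blossoms.
\item For $z\in B$, glue the entry of $A$ for $a$ to the entry of $B$ for $z$, using the edge $(a,u)$.
\end{itemize}

\Search{} applies the following three rules in any order. Whenever we glue nodes together, a hub contributes its trivial layout, and an atom contributes an arbitrary entry of its table unless we specify one.

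\paragraph{Absorb.} This rule applies if an edge $(a,u)$ joins an atom $A\ni a$ to a waiting blossom $B\ni u$. Call $\Rebase(B,u)$ to obtain a blossom $B'$ on the same set with base $u$. Then perform $\Attach(A,B',(a,u))$.

\paragraph{Merge.} This rule applies if an edge $(a,a')$ of $G$, possibly a skeleton edge, joins distinct atoms $A\ni a$ and $A'\ni a'$. Let $Q$ be the skeleton path from $A$ to $A'$. If $w$ is a hub on $Q$, then $w$ is an inner node of $Q$, and $(a,a')$ closes a cycle through $w$ in the skeleton. By the \emph{exchange at $w$} we mean: use the entry of $A$ for $a$ and the entry of $A'$ for $a'$, add the edge $(a,a')$, and omit one edge of $Q$ at $w$.

If $Q$ contains an overloaded hub $w$, glue all nodes along the skeleton edges, with the exchange at $w$. Add the waiting blossoms and return the resulting layout of $S$.

Otherwise contract $Q$ to one atom $U$, the union of its nodes, with the following table.
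\begin{itemize}
\item If $z$ lies in an atom of $Q$, use that atom's entry for $z$, and glue the nodes of $Q$ along the edges of $Q$.
\item If $z$ is a hub of $Q$, glue the nodes of $Q$ along the edges of $Q$, with the exchange at $z$.
\end{itemize}

\paragraph{Prune.} This rule applies if $L$ is a light atom with $R_L=\{u\}$, and this one stub comes from a skeleton edge $(u,w)$ to a hub $w$. By (I1), $L$ with its table is a blossom with base $u$. Remove $L$ and the edge $(u,w)$ from the skeleton.

If $w$ was overloaded, glue the remaining nodes along the remaining skeleton edges. Add $L$ and the waiting blossoms, and return the resulting layout of $S$.

Otherwise make $\{w\}$ an atom with the trivial layout as its entry, and perform $\Attach(\{w\},L,(w,u))$.

\medskip
Note that Prune does not call \Rebase, because $L$ already has the right base. If no rule applies, the search is \emph{blocked}. The two procedures are summarized in Algorithms~\ref{alg:search} and~\ref{alg:rebase}.

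\begin{algorithm}[ht]
\caption{$\Search(S,(T,\BB),R)$}\label{alg:search}
build the initial atoms, hubs and skeleton, and let the members of $\BB$ wait\;
\While{one of Absorb, Merge and Prune applies}{
  apply it\;
  \If{it removed an edge at an overloaded hub}{\Return the new layout of $S$\;}
}
\Return the blocked state\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Rebase(B,u)$}\label{alg:rebase}
let $(T,\BB)$ be the entry of $B$ for $u$\;
run $\Search(B,(T,\BB),\{u\})$, which ends with $B$ as a single atom\;
\Return the set $B$ with base $u$ and the table of that atom\;
\end{algorithm}

We now check the rules. The next two lemmas concern one run of \Search{} and assume that its calls to \Rebase{} are correct. Lemma~\ref{lem:rebase} removes this assumption by induction.

\begin{lemma}[tree modification]\label{lem:inv}
The rules preserve (I1) and (I2), and an overloaded hub remains a hub throughout the run. The run ends after at most $|S|$ applications of rules. If it returns a layout, that layout has smaller excess than $(T,\BB)$.
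\end{lemma}
\begin{proof}
The invariants hold at the start. No rule changes $R_N$ for a node $N$ that it leaves in place, so we only need to check (I1) for the new atom. In each case the new atom is clearly connected.

Consider \Attach, where $R_{A\cup B}=R_A$. For $z\in A$ the entry fits $R_A+z$ by (I1). For $z\in B$ the two glued layouts fit $R_A+a$ and $\{u,z\}$. The edge $(a,u)$ uses the stubs at $a$ and $u$, so the result fits $R_A+z$. This covers Absorb. It also covers Prune, because a hub $w$ that is not overloaded has $c(w)-1$ stubs after losing an edge, so $\{w\}$ satisfies (I1).

Consider Merge when $Q$ has no overloaded hub. The layout used for each node $N$ of $Q$ fits $R_N$, since each hub $w$ of $Q$ has $|R_w|=c(w)$. The multiset $R_N$ consists of the ends in $N$ of edges of $Q$ and the stubs of $R_U$ in $N$. Hence gluing along $Q$ gives a layout of $U$ that fits $R_U$. If $z$ lies in an atom, the entry used for that atom has one further stub at $z$, so the result fits $R_U+z$. If $z$ is a hub, the edges used form a cycle through the nodes of $Q$ with one edge omitted, so they again join the trees into one tree. The edge $(a,a')$ uses the further stubs at $a$ and $a'$. The omitted edge frees a stub at $z$, so the result fits $R_U+z$.

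A hub joins an atom only if it is not overloaded. Each application that does not return lowers the number of parts, which bounds the number of applications.

Finally suppose a layout is returned, so that $R=\emptyset$. All the excess of $(T,\BB)$ is at overloaded hubs. By the same count of stubs as above, each vertex of the new tree that lies in an atom has degree at most its capacity. By (I2) no hub has larger degree than in $T$, and the overloaded hub $w$ has smaller degree. So the excess has dropped.
\end{proof}

A blocked search yields a boundary set with many heavy components.

\begin{lemma}[the blocking property]\label{lem:block}
Suppose the search is blocked, and let $W$ be the set of hubs. If $W=\emptyset$, then $S$ is a single atom. Otherwise
$$h_S(W)\ \ge\ \sum_{w\in W}\bigl(|R_w|-2\bigr)+2-|R| .$$
\end{lemma}
\begin{proof}
Since Absorb and Merge do not apply, no edge joins an atom to another atom or to a waiting blossom. Atoms are connected, so each atom is a component of $S\setminus W$. If $W=\emptyset$, the skeleton has at least one node, this node is an atom, and it equals $S$ because $S$ is connected.

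Let $W\ne\emptyset$. If $R$ has a stub, add an extra leaf to the skeleton, adjacent to the node containing that stub. In the resulting tree each node $N$ of the skeleton has degree $|R_N|$. Hubs have degree at least $c(w)\ge2$, so the tree has an edge and no hub is a leaf. The number of leaves of a tree with an edge is $2$ plus the sum of $\deg-2$ over its other nodes. Apart from the extra leaf, there are therefore at least $\sum_{w\in W}(|R_w|-2)+2-|R|$ leaves.

Each of them is an atom $L$ with $|R_L|=1$. The skeleton also contains a hub, so $L$ has a skeleton edge, which accounts for its only stub. This edge does not lead to an atom, so it leads to a hub. Since Prune does not apply, $L$ is heavy.
\end{proof}

The next lemma is where we use that blossoms are light.

\begin{lemma}\label{lem:rebase}
For every blossom $B$ and every $u\in B$, $\Rebase(B,u)$ returns a blossom on the set $B$ with base $u$.
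\end{lemma}
\begin{proof}
We use induction on $|B|$. Let $\beta$ be the present base. The entry $(T,\BB)$ for $u$ fits $\{\beta,u\}$, so it fits $\{u\}$ and the call to \Search{} is valid. That run calls \Rebase{} only on members of $\BB$. These are proper subsets of $B$, so the calls are correct and Lemmas~\ref{lem:inv} and~\ref{lem:block} apply.

No hub is overloaded, so the run ends blocked. Suppose its set $W$ of hubs is nonempty. Each hub has $|R_w|=b(w)+2$, and $|R|=1$, so Lemma~\ref{lem:block} gives $h_B(W)\ge b(W)+1$. This contradicts (L2). Hence $B$ is a single atom, with $R_B=\{u\}$. By (I1) its entry for each $z\in B$ fits $\{u,z\}$, as required.
\end{proof}

\subsection{The main loop}

Algorithm~\ref{alg:main} calls \Search{} until no excess is left. It then \emph{unfolds} the layout: it outputs the tree, picks any entry of each blossom, and unfolds these entries recursively.

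\begin{algorithm}[ht]
\caption{\textsf{LowDegreeForest}}\label{alg:main}
$(T,\BB)\leftarrow$ (any spanning tree of $G$, $\emptyset$)\;
\While{$(T,\BB)$ has positive excess}{
  $(T,\BB)\leftarrow\Search(V,(T,\BB),\emptyset)$\;
}
\Return the forest obtained by unfolding $(T,\BB)$\;
\end{algorithm}

\begin{lemma}\label{lem:progress}
Every call to \Search{} in Algorithm~\ref{alg:main} returns a layout of $V$ with smaller excess.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv} it suffices to show that the run does not end blocked. If it did, its set $W$ of hubs would contain an overloaded hub. As $R=\emptyset$, Lemma~\ref{lem:block} would give $h_V(W)\ge b(W)+3$, contrary to (L3).
\end{proof}

\subsection*{Running time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} makes $O(n^3)$ membership tests and takes $O(n^5)$ further time.
\end{lemma}
\begin{proof}
We claim that a call to \Search{} on $S$ causes at most $|S|$ runs of \Search, counting itself and all nested runs. It calls \Rebase{} only on the blossoms of its input layout $(T,\BB)$, and at most once on each. A blossom made by Prune is attached at once and never waits. Each call $\Rebase(B,u)$ makes one call to \Search{} on $B$. By induction the number of runs is at most $1+\sum_{B\in\BB}|B|\le|S|$, since $T$ has a vertex.

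One run applies at most $n$ rules and creates $O(n)$ atoms. We test each atom for lightness once. An applicable rule is found in $O(n^2)$ time by scanning the edges and the skeleton. A new table consists of at most $n$ layouts, each built in $O(n)$ time. So one run takes $O(n)$ tests and $O(n^3)$ time, apart from nested runs.

Capacities are at least $2$, so the excess of the first spanning tree is at most its number of leaves. By Lemma~\ref{lem:progress} the main loop has at most $n$ iterations, and there are at most $n^2$ runs in all. Unfolding visits at most $n$ layouts, because their trees are nonempty and disjoint.
\end{proof}

\subsection*{Approximation guarantee}

\begin{lemma}\label{lem:unfold}
Let $S$ be inactive. Unfolding a layout of $S$ with zero excess gives a spanning forest of $G[S]$ in which every component is inactive and every vertex $v$ has degree at most $c(v)$.
\end{lemma}
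\begin{proof}
We use induction on $|S|$. Let the layout be $(T,\BB)$. Each $B\in\BB$ is inactive by (L1), and all its entries have zero excess. So the claim holds for the forest obtained inside $B$. The only other component is $T$. Its degrees are within capacity, and $V(T)=S\setminus\bigcup_{B\in\BB}B$ is inactive by Lemma~\ref{lem:diff}.
\end{proof}

Lemmas~\ref{lem:progress}, \ref{lem:time} and~\ref{lem:unfold}, the last with $S=V$, prove Theorem~\ref{thm:main}. The two results of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The system \eqref{lp} can be solved in polynomial time by the ellipsoid method, with the following known separation procedure \cite{GGW98}. Given $x\ge0$, check the degree constraints and compute a Gomory--Hu tree for the weights $x$. If a tree edge of value less than $1$ defines an active set, that set gives a violated constraint. Otherwise delete all tree edges of value less than $1$. Each remaining component is inactive by Lemma~\ref{lem:diff}, and no cut of value less than $1$ splits it. So every set $S$ with $x(\delta(S))<1$ is a union of these components and is inactive.

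If \eqref{lp} has a solution $x$, apply Theorem~\ref{thm:main} to the family of Lemma~\ref{lem:lpfam}. A membership test takes $O(n^2)$ arithmetic operations. For the last statement, take the least integer $k\ge0$ such that \eqref{lp} has a solution with $b\equiv k$. Then $k\le\opt$, and the forest returned has maximum degree at most $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:win}]
Apply Theorem~\ref{thm:main} to the family of Lemma~\ref{lem:toughfam}. Only existence is claimed, so the cost of the tests does not matter. Taking $b\equiv\lceil\tau\rceil$ gives $\opt\le\lceil\tau\rceil+2$. The inequality $a(W)\le\opt|W|$ gives $\lceil\tau\rceil\le\opt$.
\end{proof}

Theorem~\ref{thm:alg} also has a purely graph-theoretic consequence. Its special case for $k$-edge-connected graphs, where the forest is a spanning tree, is known \cite{LX98}.

\begin{corollary}
For every multigraph $H$ and integer $k\ge1$ there is a forest $F\subseteq H$ that connects every two vertices joined in $H$ by $k$ edge-disjoint paths, and has $\deg_F(v)\le\lceil\deg_H(v)/k\rceil+2$ for all $v$.
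\end{corollary}
\begin{proof}
Take these pairs as demands. Weight $1/k$ on every edge satisfies \eqref{lp} with $b(v)=\lceil\deg_H(v)/k\rceil$.
\end{proof}

It remains to show that the additive $2$ is needed. We use a standard cubic graph without a Hamiltonian path.

\begin{lemma}\label{lem:tight}
For every integer $k\ge1$ there is a Steiner forest instance in which \eqref{lp} has a solution with $b\equiv k$, and $\tau\le k$, but $\opt\ge k+2$.
\end{lemma}
\begin{proof}
Let $P^-$ be the Petersen graph minus a vertex. In $K_4$, replace three vertices by copies of $P^-$, attaching the three edges of each replaced vertex to the three degree-$2$ vertices of its copy. The resulting graph $H$ is cubic. It is $3$-edge-connected, since this replacement preserves $3$-edge-connectivity of cubic graphs.

Suppose $H$ has a Hamiltonian path. Some copy of $P^-$ contains neither end of it. The path uses exactly two of the three edges leaving that copy, so it traverses the copy in one piece between two of its degree-$2$ vertices. This gives a Hamiltonian cycle of the Petersen graph, which is impossible. So every spanning tree of $H$ has a vertex of degree $3$.

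Attach $k-1$ pendant edges to each vertex of $H$, and let all pairs of vertices be demands. Then $\opt\ge k+2$. Weight $1/3$ on the edges of $H$ and weight $1$ on the pendant edges satisfies \eqref{lp} with $b\equiv k$. For any $W$, each active component of $G-W$ sends weight at least $1$ to $W$. Hence $a(W)\le k|W|$, that is, $\tau\le k$.
\end{proof}

\end{document}
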